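\documentclass[11pt]{report}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\TGr}{\operatorname{TGr}}

\title{Homotopy Types Arising from Subdivisions of a Hypersimplex:\\ Universality of Tropical Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

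\begin{abstract}
The link of the tropical Grassmannian is a compact polyhedron, acted on by the symmetric group, whose points give the realizable matroid subdivisions of the hypersimplex $J(n,k)$. Its reduced homology is known to be free and concentrated in the top degree when $k=2$, and when $k=3$ and $n\leq 7$. We prove that, for $3\leq k\leq n-3$, this happens for only finitely many hypersimplices. In fact every finite simplicial complex has a suspension that is a homotopy retract of all but finitely many of these links. It follows that arbitrary finitely generated abelian groups occur as direct summands of the homology in every fixed positive codimension. We also show that these summands occur in free orbits under large symmetric subgroups.
\end{abstract}

\chapter{Introduction}

\section{Subdivisions of the Hypersimplex}

We begin with the complexes that we will study. The hypersimplex $J(n,k)$ is the convex hull of the indicator vectors of the $k$-element subsets of $\{1,\ldots,n\}$. By a \textbf{valued field} we always mean a field containing $\Q$, together with a real valuation $v$ that is trivial on $\Q$.

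\begin{defn}
The \textbf{tropical Grassmannian} $\TGr(k,n)$ is the set of vectors $w=(v(p_B))_B$, where the $p_B$ are the maximal minors of a $k\times n$ matrix over some valued field and none of them is zero. Let $L$ be the $n$-dimensional space of vectors of the form $w_B=\sum_{i\in B}c_i$. We write $T(k,n)=\TGr(k,n)/L$. The space of rays from the origin in $T(k,n)$ is called the \textbf{link}, and is denoted by $\cT(k,n)$.
\end{defn}

Lifting the vertex $B$ of $J(n,k)$ to the height $w_B$ induces a subdivision of the hypersimplex into matroid polytopes, and this subdivision depends only on the corresponding point of the link; see \cite{Kapranov} and \cite[\S 4.4]{MS}.

\begin{thm}
Let $2\leq k\leq n-2$. The set $\TGr(k,n)$ is the support of a polyhedral fan, and is invariant under $L$ and $S_n$. The link $\cT(k,n)$ is a compact polyhedron of pure dimension
$$d(k,n)=k(n-k)-n,$$
and there is an $S_n$-equivariant homeomorphism $\cT(k,n)\cong\cT(n-k,n)$.
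\end{thm}
\begin{proof}
See \cite{SS}, or \cite[\S\S 3.2, 3.3 and 4.3]{MS}. The homeomorphism replaces each $B$ by its complement.
\end{proof}

\section{Homology Concentrated in a Single Degree}

Harper \cite{Harper}, following Green's work on the half cube \cite{Green}, classified the $S_n$-invariant complexes of faces of $J(n,k)$ whose reduced homology lies in one degree. He showed that they are wedges of spheres and found their homology representations. Here we ask the same question about the complex $\cT(k,n)$ of subdivisions.

The known cases behave just as Harper's complexes do. The link $\cT(2,n)$ is the space of trees \cite{SS}. It is a wedge of $(n-2)!$ spheres of dimension $n-4$ up to homotopy \cite{Vogtmann}, and Robinson and Whitehouse \cite{RW} determined its homology representation. Speyer and Sturmfels \cite{SS} found that the reduced homology of $\cT(3,6)$ is $\Z^{126}$ in degree 3. Herrmann, Jensen, Joswig and Sturmfels \cite{HJJS} found that the reduced homology of $\cT(3,7)$ is $\Z^{7470}$ in degree 5.

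Hacking \cite{Hacking} gave a general reason for such behavior: under smoothness and connectedness hypotheses on the initial degenerations, the link of a tropical variety has reduced rational homology only in the top degree. Corey and Luber \cite{CL} showed that the smoothness hypothesis fails for $k=3$ and $n\geq 12$. This does not decide whether the conclusion fails, and we know of no earlier example in which $\cT(k,n)$ has torsion, or has reduced homology below its top degree.

We say that $Y$ is a \textbf{homotopy retract} of $X$ if there are maps $Y\rightarrow X\rightarrow Y$ whose composite is homotopic to the identity. In this case $\widetilde H_i(Y)$ is a direct summand of $\widetilde H_i(X)$. We write $\Sigma$ for suspension. Our main result is the following.

\begin{thm}
\label{thm:main}
Let $\Delta$ be a nonempty finite simplicial complex of dimension at most $q$. There is an integer $n_0$ such that the following hold whenever $n\geq n_0$ and $3\leq k\leq n-3$. Write $d=d(k,n)$.
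\begin{enumerate}
\item[\rm(i)] The suspension $\Sigma^{d-q}\Delta$ is a homotopy retract of $\cT(k,n)$.
\item[\rm(ii)] Let $m=\lfloor (n-n_0)/2\rfloor$. For every $c$, the restriction of $\widetilde H_{d-c}(\cT(k,n))$ to $S_m$ has $\Z S_m\otimes\widetilde H_{q-c}(\Delta)$ as a direct summand.
\end{enumerate}
\end{thm}

The proof encodes polynomials by points and lines in the plane. This idea is due to von Staudt, and it underlies the universality theorems of Mn\"ev \cite{Mnev} and Vakil \cite{Vakil}, as well as the tropical one of Katz and Payne \cite{KP}. Those theorems describe realization spaces and their singularities. Our additional task is to show that a local feature of the fan contributes to its global homotopy type.

In Chapter \ref{c:config} we build a matroid with finitely many realizations, and we control the expansion of \emph{every} minor near each of them. In Chapter \ref{c:retract} each realization gives a full-dimensional piece of $\cT(3,n)$. These pieces cross one another in the pattern of $\Delta$, and they merge along their boundaries to form a suspension of $\Delta$. Chapter \ref{c:reps} passes to the other hypersimplices and treats the group action.

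\section{Power Series and Collapse Maps}
\label{s:prelim}

Let $\cD$ be a finite set of variables and let $w\in\R_{\geq0}^{\cD}$ be a vector of weights. For a nonzero $f\in\Q[[\cD]]$, let $\ord_w f$ be the least weight of a monomial of $f$. Only the finitely many monomials that are minimal under divisibility matter, so $\ord_w f$ is continuous and piecewise linear in $w$. We call $w$ \textbf{generic} if its coordinates are positive and linearly independent over $\Q$. In this case $\ord_w$ extends to a valuation on the field of fractions of $\Q[[\cD]]$.

Suppose that $w$ is positive, and that we substitute for the variables elements of a complete valued field with valuations $w$. Then $f$ converges. If $f$ has a unique monomial of least weight, then its value has valuation $\ord_w f$.

We write $X^+$ for the one-point compactification of a locally compact Hausdorff space $X$. A proper map $X\rightarrow X'$ induces a map $X^+\rightarrow X'^+$. An open subset $O\subset X$ gives a \textbf{collapse map} $X^+\rightarrow O^+$, which sends the complement of $O$ to the point at infinity.

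\chapter{A Matroid with Prescribed Infinitesimal Behavior}
\label{c:config}

In this chapter and the next we fix $\Delta$ and $q$. Enlarging each maximal simplex to a $q$-simplex by means of new vertices does not change the homotopy type, so we assume that $\Delta$ is pure of dimension $q$.

\section{Construction of the Configurations}

Put $N=q+1$. Number the nonempty faces of $\Delta$ by distinct integers from $1$ to $r-1$. Number the maximal chains of nonempty faces by $1,\ldots,J$. For $1\leq i\leq N$, let $a_{ij}$ be the number of the face with $i$ vertices in the $j$-th chain.

\begin{defn}
In the variables $z_0,\ldots,z_N$, define $G_0=\prod_{j=1}^J(z_0-j)$ and, for $1\leq i\leq N$,
$$G_i=z_i-1,\qquad
F_i=G_i^{\,r+1}+\sum_{j=1}^J\Big(\frac{G_0}{z_0-j}\Big)^{r}G_i^{\,a_{ij}}G_0^{\,r-a_{ij}}.$$
The \textbf{$j$-th state} is the assignment $z_0=j$, $z_1=\cdots=z_N=1$. All of these polynomials vanish in every state.
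\end{defn}

A \textbf{formula} is a rooted tree of the following kind. Its leaves are labeled by variables, its root has one child, and each remaining vertex has two children and is labeled by $+$ or $\times$. Each edge carries an invertible affine function over $\Q$, which is applied to the value passing along it. Thus a formula computes a polynomial at its root.

Choose a separate formula for each of $G_0,\ldots,G_N,F_1,\ldots,F_N$ by expanding it into monomials. The variables are positive in every state, so no multiplication receives the value zero. Consequently, in every state, the derivative of a formula with respect to the value at any single leaf is nonzero. The variables that occur in $F_i$ are $z_0$ and $z_i$.

We first translate these formulas into points in a projective space of large dimension. A \textbf{rail} is a projective line with a parametrization $\lambda\mapsto o+\lambda u$, where $o$ and $u$ are independent vectors. A \textbf{general} choice of rational parameters is one outside a suitable proper algebraic subset.

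\begin{defn}
\label{def:blocks}
Let $V$ be the direct sum of the following rational vector spaces, which we call \textbf{blocks}.
\begin{enumerate}
\item[(i)] Each variable, and each leaf of a formula, has a block $\Q^2$ with the rail $(1,\lambda)$.
\item[(ii)] Each addition has a block $\Q^3$ with input rails $(1,0,\lambda)$ and $(0,1,\lambda)$, and output rail $(1,1,\lambda)$.
\item[(iii)] Each multiplication has a block $\Q^3$ with input rails $(1,\lambda,0)$ and $(0,1,\lambda)$, and output rail $(1,0,-\lambda)$.
\item[(iv)] Each root has a block $\Q^3$ with the rail $(1,\lambda,0)$ and two \textbf{test points} $(0,0,1)$ and $(1,0,1)$.
\end{enumerate}
\end{defn}

In (ii) and (iii), the line through the input points with parameters $\lambda$ and $\mu$ meets the output rail at the parameter $\lambda+\mu$ or $\lambda\mu$ respectively. In (iv), the point of the rail is collinear with the test points exactly when $\lambda=0$.

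We next connect the rail of each variable to the rail of each leaf with that label. Along each edge of a formula we also connect the outgoing rail of the child to the corresponding incoming rail of the parent.

\begin{defn}
A \textbf{connector} is made as follows. Write its source and target rails as $o+\lambda u$ and $o'+\lambda u'$, absorbing the affine function of the edge, if there is one, into the second parametrization. Choose general $\theta_1,\theta_2$, and put $e_s=o+\theta_su$ and $e'_s=o'+\theta_su'$. The connector has two \textbf{centers} $c_s=e'_s-e_s$, and a \textbf{middle rail} spanned by $e'_1$ and $e_2$. Projection from $c_1$ and then from $c_2$ gives
$$\alpha e_1+\beta e_2\ \longmapsto\ \alpha e'_1+\beta e_2\ \longmapsto\ \alpha e'_1+\beta e'_2.$$
We use the first projection to parametrize the middle rail.
\end{defn}

On every rail we place one \textbf{moving point}. Its parameter in a given state is the value that the formulas carry along that rail. The moving point of the variable $z_l$ is denoted by $g_l$ and is called a \textbf{variable point}.

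We also mark two points with general parameters on every rail, except that on the rail of a variable one of the two has parameter $\infty$. The marked points, the centers and the test points are the \textbf{fixed points}. They do not depend on the state.

There are three kinds of intended collinear triples. A \textbf{rail triple} consists of the three points on a rail. A \textbf{step triple} consists of the three moving points of an addition or multiplication, or of a center and the two moving points that it relates. A \textbf{test triple} consists of the moving point and the two test points of a root.

\begin{lem}
\label{lem:triples}
In every state the fixed and moving points are distinct, and the only collinear triples are the rail, step and test triples.
\end{lem}
\begin{proof}
First consider the points within one block. No moving point lies on two rails, because all values are finite and those in a multiplication are nonzero. The general choice of the marked points now gives the assertion within a block.

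The points of a connector have nonzero components in exactly two blocks. Up to scalars, these components are $(e_1,e'_1)$ for $c_1$, $(e_2,e'_2)$ for $c_2$, and $(e_2,e'_1)$ for the three points on the middle rail. In particular, all points are distinct.

In a collinear triple, no block can be involved in just one of the points. The graph formed by the blocks and connectors has no multiple edges and no triangles. Therefore a collinear triple that is not within a block involves just one connector and its two end blocks.

None of $e_1,e_2,e'_1,e'_2$ is a point of the configuration. This excludes a triple with exactly one point of the connector, and also a triple made of two middle points and a point of a block. A center and a middle point span a line that meets an end block only at the corresponding projection of the middle point. This projection is in the configuration only if the middle point is the moving one, which gives a step triple. The line $c_1c_2$ meets neither end block. Finally, three points of a connector are collinear only if they all lie on its middle rail.
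\end{proof}

Now apply a general linear map $V\rightarrow\Q^3$. We obtain $J$ configurations in $\PP^2(\Q)$ for which Lemma \ref{lem:triples} still holds.

Let $F$ be one of our formulas. Keep the fixed points in place, and allow the variable points to move freely in the plane near their positions in some state. The other moving points of $F$ are then successively determined by their rail and step triples. Let $\widehat F$ be the determinant of the test triple, regarded as a function of the variable points. It is defined up to a local unit. When the variable points are on their rails, $\widehat F$ is a unit times $F$.

\begin{lem}
\label{lem:independent}
For a general map $V\rightarrow\Q^3$, the following holds in every state. If $1\leq i\leq N$ and $l\in\{0,i\}$, then the differentials of $\widehat F_i$ and $\widehat G_l$ with respect to $g_l\in\PP^2$ are linearly independent.
\end{lem}
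\begin{proof}
Write $g=g_l=o+\lambda u$, and use brackets for determinants. For a leaf $b$ labeled by $z_l$, let $c_b$ be the first center of the connector leading to $b$. This connector uses only the line $gc_b$. If $g$ moves with velocity $y$, then the parameter at which this line meets the rail of $z_l$ changes at the rate $[g,c_b,y]/[g,c_b,u]$. Up to a nonzero scalar we therefore have
$$d\widehat F(y)=\sum_b\gamma_b\,\frac{[g,c_b,y]}{[g,c_b,u]}.$$
Here $b$ ranges over the leaves of $F$ labeled by $z_l$, and $\gamma_b\neq0$ is the derivative of the formula with respect to that leaf.

Since $G_l$ has simple zeros, the kernel of $d\widehat G_l$ is spanned by a direction $y$ transverse to the rail. The vectors $g$, $u$ and all the $c_b$ are independent in $V$, so their images can be chosen independently. Varying the image of one $c_b$ belonging to $F_i$ changes $d\widehat F_i(y)$ and does not change $y$. Hence $d\widehat F_i(y)\neq0$ for a general map.
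\end{proof}

\section{Anchoring the Fixed Points}

Our next goal is to force the fixed points into their positions by further incidences, without creating unwanted incidences with the moving points.

\begin{defn}
The \textbf{frame} consists of the three coordinate points and $(1,1,1)$. A sequence of distinct points of $\PP^2(\Q)$ is \textbf{constructible} if it begins with the frame, and each later term lies on two distinct lines that each contain two earlier terms.
\end{defn}

The ruler constructions for addition and subtraction use a bounded number of points. By using binary expansions, we can thus choose for each $b\in\Z^2$ a constructible sequence $S(b)$ that contains $b$ and has $O(\log(2+\|b\|))$ terms.

Let $C$ be the set of fixed points, and let $Z$ be the set of all positions of the moving points in all states. These sets are disjoint.

\begin{lem}
\label{lem:anchor}
After applying a rational projective transformation to $C\cup Z$, we can find a constructible sequence $S$ such that:
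\begin{enumerate}
\item[\rm(i)] each point of $C$ lies on two distinct lines that each contain two terms of $S$;
\item[\rm(ii)] no term of $S$ lies on a line through two distinct points of $C\cup Z$;
\item[\rm(iii)] no point of $Z$ lies on a line through two distinct terms of $S$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume that $C\cup Z\subset\Z^2$. Let $H$ be a large integer. Choose an affine map $\phi$ whose six coefficients are independent and uniform in $\{1,\ldots,H\}$. All random vectors below are independent of $\phi$ and of each other, and are uniform in $\Z^2\cap[-H^2,H^2]^2$.

For each $c\in C$ choose two random vectors $y_1,y_2$, and call the four points $\phi(c)\pm y_1$, $\phi(c)\pm y_2$ \emph{primary}. For each primary point $p$ choose two new random vectors $y'_1,y'_2$, and call $p\pm y'_1$, $p\pm y'_2$ \emph{secondary}. With probability $1-O(1/H)$, the map $\phi$ is invertible and each of these pairs of vectors is linearly independent.

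Let $S$ consist of the sequences $S(b)$ for the secondary points $b$, followed by the primary points, with repetitions deleted. This sequence is constructible, and (i) holds for $\phi(C)$. To treat both kinds of points together, put $S_b=S(b)$ if $b$ is secondary and $S_b=\{b\}$ if $b$ is primary.

Let $b$ and $b'$ be primary or secondary points, possibly equal, that are not a pair $\phi(c)\pm y$. We claim that $\phi$ can be eliminated from the expressions for both points by translating the random vectors by integer vectors of size $O(H)$ that depend only on $\phi$. If one point, say $b'$, involves a random vector that $b$ does not, we first translate a vector of $b$ and then that vector of $b'$. Otherwise $b=b'$, or the two points are $p\pm y'$ for a primary point $p$. In the last case we translate the vector that occurs in $p$. This proves the claim.

These translations change the distribution of the random vectors by $O(1/H)$ in total variation. Up to this error, we may therefore treat $\phi$ as independent of $(b,b')$. Once $b$ and $b'$ are given, a failure of (ii) or (iii) involving only terms of $S_b\cup S_{b'}$ means that one of $O(\log^2H)$ nonzero polynomials of degree at most two vanishes at the coefficients of $\phi$. Each of them vanishes with probability at most $2/H$.

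For an excluded pair $\phi(c)\pm y$, condition (iii) fails only if $y$ is parallel to $\phi(z)-\phi(c)$ for some $z\in Z$. This has probability $O(1/H)$. The number of pairs does not depend on $H$, so the total probability of failure is $O(\log^2H/H)$, which is less than one for large $H$.
\end{proof}

For each point of $C$, and each term of $S$ outside the frame, choose two \textbf{defining lines} as in (i) or in the definition of constructibility. We attach a separate tree to each fixed point in the following way. On each of its two defining lines, take the first two terms of $S$. If such a term is in the frame, use that frame point. Otherwise create a \emph{new element} in that position and repeat the process for it. The process stops because it passes to earlier terms.

We call the frame points and the new elements \textbf{auxiliary}. Different auxiliary elements may have the same position.

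\begin{rem}
\label{rem:tree}
A new element never has the same position as one of its descendants. Also, the line on which it is used is not one of its own defining lines, because it is one of the first two terms of $S$ on that line.
\end{rem}

\section{Expansions of the Minors}

Let $n$ be the total number of auxiliary, fixed and moving elements. For each element outside the frame, choose a homogeneous coordinate that is nonzero in every state. This is possible for the moving points by Lemma \ref{lem:anchor} (iii). Let $\mathbb{A}$ be the affine space of $3\times n$ matrices whose first four columns are the frame and whose chosen entries equal 1. It has dimension $2n-8$, and the states give matrices $A_1,\ldots,A_J\in\mathbb{A}(\Q)$.

\begin{lem}
\label{lem:rigid}
The matrices $A_j$ have the same set of vanishing maximal minors. Over any field containing $\Q$, they are the only matrices in $\mathbb{A}$ with exactly this set of vanishing maximal minors.
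\end{lem}
\begin{proof}
By Lemmas \ref{lem:triples} and \ref{lem:anchor}, a vanishing minor that involves a moving point comes from a rail, step or test triple, or else involves two auxiliary elements in the same position. The minors without moving points do not depend on the state. This proves the first assertion.

Now take any matrix with this set of vanishing minors. Working up the trees, we find that the auxiliary and fixed elements are in their given positions. Each $g_l$ lies on its rail and differs from the marked point at $\infty$, so it has a finite parameter $z_l$. The rail and step triples force the other moving points to carry the values computed by the formulas. The test triples then give $G_l=0$ for all $l$.
\end{proof}

We associate two \textbf{defining minors} with each element outside the frame.
\begin{enumerate}
\item[(i)] For a fixed or auxiliary element, they express that it lies on the lines spanned by the two pairs of elements used to construct it.
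\item[(ii)] For a moving point other than a variable point, they come from its rail triple and from the step triple that produces it.
\item[(iii)] For the variable point $g_l$, they come from its rail triple and from the test triple of $G_l$. We denote the latter minor by $x_l$.
\end{enumerate}
Let $\cD$ be the set of these $2n-8$ minors. The minor of the test triple of $F_i$ is not in $\cD$, and we denote it by $f_i$.

For a formula $F$, consider the points in its blocks and connectors, including the connectors that lead to its leaves. Let $\cD(F)$ consist of the defining minors of these points and of all elements in their trees. Let $\cR_l$ consist of the rail minor of $g_l$, together with the defining minors of the two marked points on its rail and of all elements in their trees. Put
$$\cX_l=\cD(G_l)\cup\{x_l\}\quad(0\leq l\leq N),\qquad \cE_i=\cD(F_i)\cup\cR_i\quad(1\leq i\leq N).$$
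The nonempty sets $\cR_0,\cX_0,\ldots,\cX_N,\cE_1,\ldots,\cE_N$ partition $\cD$.

\begin{prop}
\label{prop:expand}
The set $\cD$ is a system of local coordinates on $\mathbb{A}$ at each $A_j$. The resulting expansions of the maximal minors in $\Q[[\cD]]$ are nonzero and have the following properties.
\begin{enumerate}
\item[\rm(i)] For a minor other than $f_1,\ldots,f_N$, the set of monomials that are minimal under divisibility is independent of $j$. Unless the minor is one of the $x_l$, these monomials involve none of the $x_l$.
\item[\rm(ii)] There are series $\zeta_l\in\Q[[\cX_l]]$, with constant terms given by the $j$-th state and with all linear coefficients nonzero, such that
$$f_i=\upsilon\,F_i(\zeta_0,\zeta_i)+\sum_{\epsilon\in\cR_0\cup\cE_i}\upsilon_\epsilon\,\epsilon.$$
Here $\upsilon$ is a unit of $\Q[[\cX_0\cup\cX_i]]$ and each $\upsilon_\epsilon$ is a unit of $\Q[[\cD]]$.
\end{enumerate}
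\end{prop}
\begin{proof}
Consider a tangent vector at $A_j$ on which all minors in $\cD$ have derivative zero. It does not move the auxiliary or fixed elements, and it keeps each $g_l$ on its rail. Since $G_l$ has simple zeros, it does not move $g_l$, and hence it moves nothing. So $\cD$ is a system of local coordinates. Every maximal minor is a nonzero polynomial on $\mathbb{A}$, and so has a nonzero expansion.

We will use the following observation. Let $a$ be the intersection of two distinct lines $pp'$ and $bb'$, and suppose that $a$ differs from these four points. Regard $a$ as a function of the four points and of the minors $[a,p,p']$ and $[a,b,b']$. If we vary only $[a,p,p']$, or only move $p$ transversely to $pp'$, then $a$ moves with nonzero velocity along $bb'$.

Apart from the frame and the variable points, each element is used exactly once, either to define another element or in a test triple. The line on which it is used differs from both of the lines that define it. For auxiliary elements this is Remark \ref{rem:tree}, for fixed points it follows from Lemma \ref{lem:anchor} (iii), and for moving points it follows from Lemma \ref{lem:triples}. We can therefore apply the observation repeatedly, which gives two facts.
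\begin{enumerate}
\item[(a)] Varying one defining minor of an auxiliary or fixed element, or of one of its descendants, moves that element with nonzero velocity along one of its defining lines.
\item[(b)] If the variable points are held in place, then varying one minor in $\cD(F)$ changes the test minor of $F$ at a nonzero rate.
\end{enumerate}

We now prove (i). It is clear for a minor that is nonzero at $A_j$, and for a minor in $\cD$. A minor without moving points is a series in the defining minors of the auxiliary and fixed elements, and this series does not depend on $j$.

The only remaining minors are $[a,a',g]$, where $a$ and $a'$ are auxiliary elements in the same position and $g$ is a moving point. Let $\cD'$ consist of the defining minors of $a$, $a'$ and their descendants. The minor lies in the ideal generated by $\cD'$. By Remark \ref{rem:tree} and (a), each variable in $\cD'$ moves exactly one of $a$ and $a'$, along a line that misses $g$ by Lemma \ref{lem:anchor} (iii). A motion of $g$ has no first order effect on the minor. Hence every variable in $\cD'$ has a nonzero linear coefficient, and the minimal monomials are exactly these variables.

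To prove (ii), note that $f_i$ involves only the variables in $\cX_0\cup\cX_i\cup\cR_0\cup\cE_i$. When the variables in $\cR_l$ are zero, $g_l$ lies on its original rail. Its parameter is then a series $\zeta_l\in\Q[[\cX_l]]$, whose linear coefficients are nonzero by (b) and the simplicity of the zeros of $G_l$. When all the variables in $\cR_0\cup\cE_i$ are zero, the formula $F_i$ is computed exactly, and so $f_i=\upsilon F_i(\zeta_0,\zeta_i)$.

It remains to see that each $\epsilon\in\cR_0\cup\cE_i$ has a nonzero linear coefficient in $f_i$. For $\epsilon\in\cD(F_i)$ this is (b). Let $\epsilon\in\cR_l$, where $l\in\{0,i\}$. Either $\epsilon$ is the rail minor of $g_l$, or by (a) it moves one of the marked points off the rail. In both cases $g_l$ moves with nonzero velocity. This velocity lies in the kernel of $d\widehat G_l$, because the variables in $\cX_l$ stay zero. By Lemma \ref{lem:independent}, it is not in the kernel of $d\widehat F_i$.
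\end{proof}

\chapter{Homotopy Retracts in Rank Three}
\label{c:retract}

We keep the notation of Chapter \ref{c:config}. Every $3\times n$ matrix with nonzero maximal minors can be moved into $\mathbb{A}$ by row operations and column scalings. We identify $T=T(3,n)$ with the set of vectors $(v(p_B))_B$ arising from such matrices in $\mathbb{A}$. This set is the intersection of $\TGr(3,n)$ with a linear complement of $L$.

\section{The Pieces Given by the States}

\begin{defn}
For $w\in\R_{\geq0}^{\cD}$, let $\Phi_j(w)=(\ord_w p_B)_B$, where the minors are expanded at $A_j$. Let $\xi_l$, $\eta_i$ and $\rho$ be the least coordinates of $w$ on $\cX_l$, $\cE_i$ and $\cR_0$ respectively.
\end{defn}

\begin{lem}
\label{lem:Phi}
The map $\Phi_j$ is continuous and positively homogeneous, and it takes values in $T$. The coordinates of $\Phi_j(w)$ indexed by $\cD$ form the vector $w$, and only the coordinates indexed by $f_1,\ldots,f_N$ depend on $j$. If $\xi_i\leq\xi_0$, then the coordinate indexed by $f_i$ is
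\begin{equation}
\label{eq:min}
\min\{\,a_{ij}\xi_i+(r-a_{ij})\xi_0,\ (r+1)\xi_i,\ \rho,\ \eta_i\,\}.
\end{equation}
\end{lem}
\begin{proof}
If $w$ is generic, then $\ord_w$ is a valuation and so $\Phi_j(w)\in T$. The same holds for all $w$ because $T$ is closed. The assertion about dependence on $j$ is Proposition \ref{prop:expand} (i).

By continuity, it is enough to prove \eqref{eq:min} for generic $w$ with $\xi_i<\xi_0$. Proposition \ref{prop:expand} (ii) shows that $\ord_wG_l(\zeta_l)=\xi_l$, and that $\ord_wf_i$ is the minimum of $\rho$, $\eta_i$ and $\ord_wF_i(\zeta_0,\zeta_i)$. In the definition of $F_i$, the term $G_i^{r+1}$ has order $(r+1)\xi_i$, and the $j$-th summand has the different order $a_{ij}\xi_i+(r-a_{ij})\xi_0<r\xi_0$. Every other summand has order greater than $r\xi_0$. This gives \eqref{eq:min}.
\end{proof}

The next lemma will show that, in a suitable region, $T$ contains nothing besides these pieces. Let $U$ be the set of points of $T$ whose coordinate at $B$ is positive if $p_B(A_1)=0$, and is zero otherwise. Notice that $\Phi_j(w)\in U$ whenever $w$ is positive.

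\begin{lem}
\label{lem:open}
\
\begin{enumerate}
\item[\rm(i)] The set $U$ is open in $T$.
\item[\rm(ii)] Let $w$ be positive, and suppose that every maximal minor has a unique monomial of least weight at every $A_j$. Then the points of $U$ whose coordinates on $\cD$ equal $w$ are exactly $\Phi_1(w),\ldots,\Phi_J(w)$.
\end{enumerate}
\end{lem}
\begin{proof}
Call a minor \emph{small} if it vanishes at $A_1$. Let $p$ be a minor that is not small, and consider $h=\prod_j(p-p(A_j))$. By Lemma \ref{lem:rigid} and the Nullstellensatz, some power of $h$ lies in the ideal generated by the small minors, once all the other minors are inverted. The matrix entries are themselves minors up to sign. So this power of $h$ is a rational linear combination of Laurent monomials in the minors, in each of which the small minors have nonnegative exponents that are not all zero.

The valuations of these monomials are linear functions on $T$ that are positive on $U$. Wherever they are all positive we have $v(h)>0$. This forces $v(p)=0$, since the numbers $p(A_j)$ are nonzero and rational. Doing this for every $p$, we see that $U$ is cut out of $T$ by finitely many strict linear inequalities. This proves (i).

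For (ii), represent a point of $U$ by a matrix in $\mathbb{A}$ over a complete valued field. Its entries have nonnegative valuation, and its reduction is some $A_j$ by Lemma \ref{lem:rigid}. Its minors are therefore obtained by evaluating their expansions at $A_j$. The assertion now follows from Section \ref{s:prelim}.
\end{proof}

\section{Gluing the Pieces}

Put $s=\min\{\xi_0,\rho/r\}$, and define
\begin{align*}
P&=\{w\in\R_{\geq0}^{\cD}\ |\ \xi_i\leq s\text{ and }r\xi_i\leq\eta_i\text{ for }1\leq i\leq N\},\\
\partial_iP&=\{w\in P\ |\ \xi_i=0,\text{ or }\xi_i=s,\text{ or }r\xi_i=\eta_i\}.
\end{align*}
On $P$ all four terms of \eqref{eq:min} are at least $r\xi_i$, and on $\partial_iP$ one of them equals $r\xi_i$. Hence \eqref{eq:min} does not depend on $j$ along $\partial_iP$.

\begin{defn}
Let $Y$ be the compact polyhedron obtained from $J$ copies of the space of rays of $P$ by the following identifications. The copies $j$ and $j'$ of a ray are identified if, for every $i$, either $a_{ij}=a_{ij'}$ or the ray lies in $\partial_iP$.
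\end{defn}

By Lemma \ref{lem:Phi}, the maps $\Phi_j$ combine to give a continuous map $\Phi:Y\rightarrow\cT(3,n)$.

We next choose a place where the pieces cross. Let $w^0$ have $w^0(x_l)=1$ for $0\leq l\leq N$, and let its other coordinates be greater than $r+1$ and linearly independent over $\Q$. At each $A_j$, every minor has a unique monomial of least $w^0$-weight. For minors other than the $f_i$, this follows from Proposition \ref{prop:expand} (i). For $f_i$, part (ii) shows that this monomial is $x_i^{a_{ij}}x_0^{r-a_{ij}}$. Indeed, every other monomial in $x_0$ and $x_i$ alone has degree greater than $r$, and every other variable that occurs has weight greater than $r+1$.

Let $O$ be a small open box centered at $w^0$ in the hyperplane $w(x_0)=1$. We take it small enough that the same monomials have least weight throughout $O$, and that $s=1$, $\xi_i=w(x_i)$ and $0<r\xi_i<\eta_i$ on $O$. Let $Y_O$ be the open subset of $Y$ lying over the rays through $O\cap P$.

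\begin{lem}
\label{lem:Y}
The collapse map $Y\rightarrow Y_O^+$ is a homotopy equivalence, and $Y\simeq\Sigma^{2n-9-q}\Delta$.
\end{lem}
\begin{proof}
Let $Y_0$ be the subpolyhedron on which $s=0$. Here every $\xi_i$ with $i\geq1$ is zero, so all $J$ copies are identified. Any one coordinate in $\cE_1$ ranges over $[0,\infty)$ independently of the other coordinates. Thus $Y_0$ is a cone, and is contractible. It follows that the collapse map $Y\rightarrow Y_1^+$ is a homotopy equivalence, where $Y_1=Y-Y_0$.

On $Y_1$ we normalize by $s=1$. The corresponding slice of $P$ is a product $P_0\times P_1\times\cdots\times P_N$, where
$$P_0=\{w\in\R_{\geq0}^{\cX_0\cup\cR_0}\ |\ s=1\},\qquad
P_i=\{w\in\R_{\geq0}^{\cX_i\cup\cE_i}\ |\ \xi_i\leq1,\ r\xi_i\leq\eta_i\}.$$
The set $P_0$ is the boundary of a translated orthant, and so is homeomorphic to a Euclidean space. A vector is determined by its least coordinate and the differences of its coordinates, and these differences are arbitrary. Hence $P_i$ is the product of a Euclidean space with the half-strip $0\leq\xi_i\leq1$, $\eta_i\geq r\xi_i$. So $P_i$ is homeomorphic to a closed half-space, and its boundary $\partial P_i$ is given by the conditions that define $\partial_iP$.

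For each $i\geq1$, take copies $P_i^{(a)}$ of $P_i$ and glue them along $\partial P_i$. The definition of $Y$ gives
\begin{equation}
\label{eq:prod}
Y_1=P_0\times\bigcup_{j=1}^J\ \prod_{i=1}^N P_i^{(a_{ij})}.
\end{equation}
Write each half-space as the product of its boundary with a half-line. The resulting union of products of half-lines is the open cone on the barycentric subdivision of $\Delta$. Since $Y_1$ has dimension $2n-9$, it is the product of this cone with $\R^{2n-9-N}$. Therefore $Y_1^+\simeq\Sigma^{2n-8-N}\Delta=\Sigma^{2n-9-q}\Delta$.

The set $Y_O$ is obtained from \eqref{eq:prod} by replacing $P_0$ with an open box $O_0$, and each $P_i$ with a relatively open half-box $O_i$ around a boundary point. The collapse $P_0^+\rightarrow O_0^+$ is a map of spheres of degree $\pm1$. The collapse
$$(P_i^+,(\partial P_i)^+)\longrightarrow(O_i^+,(O_i\cap\partial P_i)^+)$$
is a map between disks that has degree $\pm1$ on their boundary spheres, so it is a pointed homotopy equivalence of pairs. The compactification of \eqref{eq:prod} is a union of smash products of these spaces. We may apply the homotopy inverses and the homotopies factor by factor, using the same ones on all copies of $P_i$. This shows that $Y_1^+\rightarrow Y_O^+$ is a homotopy equivalence.
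\end{proof}

\begin{thm}
\label{thm:rank3}
For the integer $n$ constructed in Chapter \ref{c:config}, the space $\Sigma^{d(3,n)-q}\Delta$ is a homotopy retract of $\cT(3,n)$.
\end{thm}
\begin{proof}
Let $W$ be the set of rays through the points of $U$ whose coordinates on $\cD$ lie in $O$. By Lemma \ref{lem:open}, $W$ is open in $\cT(3,n)$ and may be identified with $\bigcup_j\Phi_j(O)$.

For $w\in O$, put $h_i=1-w(x_i)$. The coordinate of $\Phi_j(w)$ indexed by $f_i$ is $r-a_{ij}h_i$. Hence $\Phi_j(w)=\Phi_{j'}(w)$ if and only if, for every $i$, either $a_{ij}=a_{ij'}$ or $h_i=0$.

Within $O$, the set $P$ is given by $h_1,\ldots,h_N\geq0$, and $\partial_iP$ is given by the further condition $h_i=0$. It follows that $\Phi^{-1}(W)=Y_O$, and that $\Phi$ identifies $Y_O$ with the part of $W$ on which every $h_i\geq0$. Replacing each $h_i$ by $|h_i|$, while keeping $j$ and the other coordinates of $w$, is a well-defined proper retraction $W\rightarrow Y_O$. The composite
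$$Y\stackrel{\Phi}{\longrightarrow}\cT(3,n)\longrightarrow W^+\longrightarrow Y_O^+$$
is thus the collapse map. Since $d(3,n)=2n-9$, Lemma \ref{lem:Y} completes the proof.
\end{proof}

\chapter{Homology Representations}
\label{c:reps}

\section{Passing to Larger Hypersimplices}

In this section $2\leq k\leq n-2$ are arbitrary. We enlarge a matrix by a generic linear combination of $k$ of its columns. This is a valuated principal extension, closely related to the tropical Stiefel map of Fink and Rinc\'on \cite{FR}.

\begin{lem}
\label{lem:extend}
The space $\Sigma^{k-1}\cT(k,n)$ is a homotopy retract of $\cT(k,n+1)$.
\end{lem}
\begin{proof}
Identify $T=T(k,n)$ with the intersection of $\TGr(k,n)$ with a linear complement of $L$. Choose an ordered list $b_1,\ldots,b_k$ of distinct columns. Write column $n+1$ as a combination of these columns with coefficients $\lambda_1,\ldots,\lambda_k$, and put $u_l=v(\lambda_l)$. By Cramer's rule, the $u_l$ are linear functions on $\TGr(k,n+1)$. We identify $T'=T(k,n+1)$ with the set of vectors that restrict to a vector $w\in T$ and have $u_1=0$. This gives a linear map $\pi:T'\rightarrow T\times\R^{k-1}$, with values $(w,u)$.

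Let $I$ be a set of $k-1$ old columns. The minor of $I\cup\{n+1\}$ is a sum of terms whose valuations are $u_l+w_{I\cup\{b_l\}}$, where $b_l\notin I$. Taking the $\lambda_l$ to be indeterminates with the Gauss valuation, we see that
\begin{equation}
\label{eq:section}
w_{I\cup\{n+1\}}=\min_{b_l\notin I}\,(u_l+w_{I\cup\{b_l\}})
\end{equation}
defines a continuous, positively homogeneous section $\sigma$ of $\pi$. On the open cone
$$\Omega=\{(w,u)\ |\ u_{l+1}-u_l>2\|w\|_\infty\text{ for }1\leq l<k\}$$
each minimum is attained only once. Hence \eqref{eq:section} is forced there, and $\sigma(\Omega)=\pi^{-1}(\Omega)$ is open in $T'$.

The space of rays of $T\times\R^{k-1}$ is $\Sigma^{k-1}\cT(k,n)$. The rays outside $\Omega$ form a subpolyhedron. This subpolyhedron contracts along straight lines to the ray with $w=0$ and $u=(0,-1,\ldots,1-k)$; no such line passes through the origin, because the opposite ray lies in $\Omega$. The collapse onto the rays of $\Omega$ is therefore a homotopy equivalence, and it factors through $\cT(k,n+1)$.
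\end{proof}

\begin{lem}
\label{lem:free}
Let $S_m$ permute the last $m$ columns. For every $i$, the $\Z S_m$-module $\widetilde H_{i+m(k-1)}(\cT(k,n+m))$ has $\Z S_m\otimes\widetilde H_i(\cT(k,n))$ as a direct summand.
\end{lem}
\begin{proof}
Put $y_0=1$ and $y_t=n+t$ for $t\geq1$. Apply the preceding construction $m$ times, using the list $2,3,\ldots,k,y_{t-1}$ to add the column $y_t$. We obtain a closed subset $X\cong T(k,n)\times\R^{m(k-1)}$ of $T(k,n+m)$. Imposing the inequalities of $\Omega$ at every step gives a subset $\Omega_m\subset X$ that is open in $T(k,n+m)$. At each step these inequalities define an open orthant in $\R^{k-1}$, translated by a continuous function of the earlier coordinates. Hence $X^+\rightarrow\Omega_m^+$ is a homotopy equivalence.

For $t\geq1$, put $h_t=w_{\{1,3,\ldots,k,y_t\}}-w_{\{2,3,\ldots,k,y_t\}}$. The differences of these functions are well defined modulo $L$. By \eqref{eq:section}, we have $h_1\geq\cdots\geq h_m$ on $X$, and the inequalities are strict on $\Omega_m$. So $gX$ misses $\Omega_m$ for every $g\neq1$ in $S_m$. The composite of the equivariant maps
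$$\bigvee_{g\in S_m}(gX)^+\longrightarrow T(k,n+m)^+\longrightarrow\bigvee_{g\in S_m}(g\Omega_m)^+$$
is therefore a wedge of homotopy equivalences. Since $T(k,n)^+=\Sigma\cT(k,n)$, the assertion follows by taking homology.
\end{proof}

\section{The Main Theorem and its Consequences}

We can now combine the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n_1$ be the integer given by Theorem \ref{thm:rank3}. Since $d(k,n+1)=d(k,n)+k-1$, Lemma \ref{lem:extend} shows that (i) passes from $(k,n)$ to $(k,n+1)$. By duality it also passes from $(k,n)$ to $(k+1,n+1)$. Thus (i) holds whenever $k\geq3$ and $n-k\geq n_1-3$.

Put $n_0=2n_1$ and let $n\geq n_0$. By duality we may assume that $3\leq k\leq n/2$. Then $n-k\geq n-m-k\geq n_1$, so (i) holds for both $(k,n)$ and $(k,n-m)$. Applying Lemma \ref{lem:free} to the latter pair proves (ii).
\end{proof}

\begin{cor}
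\label{cor:groups}
Let $M_1,\ldots,M_c$ be finitely generated abelian groups. For all but finitely many pairs $(k,n)$ with $3\leq k\leq n-3$, each $M_i$ is a direct summand of $\widetilde H_{d(k,n)-i}(\cT(k,n))$.
\end{cor}
\begin{proof}
Take $q=c+1$, and let $\Delta$ triangulate a wedge of Moore spaces of dimension at most $q$ with $\widetilde H_{q-i}(\Delta)=M_i$.
\end{proof}

\begin{cor}
Among the pairs $(k,n)$ with $3\leq k\leq n-3$, only finitely many have any one of the following properties:
\begin{enumerate}
\item[\rm(i)] the reduced homology of $\cT(k,n)$, over $\Z$ or over some field, is concentrated in a single degree;
\item[\rm(ii)] $\cT(k,n)$ is homotopy equivalent to a wedge of spheres, possibly of different dimensions;
\item[\rm(iii)] $\cT(k,n)$ has a triangulation that is shellable, or Cohen--Macaulay over some field.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Corollary \ref{cor:groups} with $M_1=\Z\oplus\Z/2\Z$ and $M_2=\Z$. This excludes (i) and (ii), and (iii) implies (i).
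\end{proof}

\begin{eg}
Let $\Delta$ be a triangulation of $\mathbb{CP}^2$ and let $q=4$. Steenrod operations commute with suspension, so for large $n$ the operation $\mathrm{Sq}^2$ is nonzero on $H^{2n-11}(\cT(3,n);\Z/2\Z)$. Hence $\cT(3,n)$ is not homotopy equivalent to a wedge of spheres and Moore spaces either.
\end{eg}

\begin{rem}
Our construction gives a very large $n_0$, and it does not identify the finitely many exceptional pairs. We have worked in characteristic zero, which is needed in Lemma \ref{lem:anchor}. The argument also uses realizability, so it does not settle the same question for the Dressian, which parametrizes all regular matroid subdivisions of $J(n,k)$.
\end{rem}

\end{document}
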